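# Universality of the convex recovery threshold for dependent measurements, down to logarithmic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the phase transition for recovering a signal by convex optimization from independent measurement vectors with dependent coordinates. The penalty and the constraint set are arbitrary convex objects. The error in the threshold is small relative to the statistical dimension δ, rather than to the ambient dimension n. For all log-concave measurements, and more generally under a Poincaré inequality, exact recovery has threshold δ ± δ^{1−c} once δ exceeds a power of log n. For subgaussian measurements whose quadratic forms concentrate weakly, stable recovery has threshold (1+o(1))δ whenever δ/log n → ∞. This last range is optimal, even for random sign matrices.

## 1. Introduction

Let $\mathcal X\subset\mathbb R^n$ and $f$ be convex, and let $x_0\in\mathcal X$. Consider
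$$\text{minimize } f(x)\quad\text{subject to } x\in\mathcal X,\ Ax=Ax_0. \tag{1}$$
The rows $a_1,\dots,a_m$ of $A$ are independent, with a common invertible second-moment matrix $\Sigma=\mathbb E a_ia_i^T$. Their means need not vanish.

Let $\mathcal D$ be the convex cone generated by $\{x-x_0:x\in\mathcal X,\ f(x)\le f(x_0)\}$. Then $x_0$ is the unique solution of (1) if and only if $\mathcal D\cap\ker A=\{0\}$. Replacing $A$ by $A\Sigma^{-1/2}$ and $\mathcal D$ by $K=\Sigma^{1/2}\mathcal D$, **we assume from now on that $\mathbb E a_ia_i^T=I$.**

Throughout, $g$ is a standard Gaussian vector, and $c,C$ are positive absolute constants. Put
$$\delta(K)=\mathbb E\Big(\sup_{w\in K,\,|w|\le1}\langle g,w\rangle\Big)^2,\qquad \sigma_K(A)=\inf_{w\in K,\,|w|=1}|Aw|.$$
The first is the statistical dimension. The second measures the stability of recovery under noise.

### Previous results

- For Gaussian $A$, the transition occurs at $m=(1+o(1))\delta(K)$ whenever $\delta(K)\to\infty$ [Go, ALMT].
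- For independent entries, Bayati, Lelarge and Montanari [BLM] proved universality for $\ell_1$ minimization in the proportional regime. Oymak and Tropp [OT] treated every convex cone, for independent symmetric entries with a bounded moment of order greater than four. Their universality law locates the transition at $\delta(K)+o(n)$.
- For general subgaussian rows, $m\ge C\delta(K)$ suffices, with a non-sharp constant depending on the subgaussian norm [MPT].
- Abbasi, Salehi and Hassibi [ASH, Theorem 1] stated universality for dependent coordinates and separable, piecewise smooth $f$. Their hypotheses are insufficient: Section 7 gives a counterexample.
- For dependent coordinates, universality of empirical risk minimization is known under asymptotic normality of marginals [MS], and for regression under block dependence [LS]. Koehler and Sohn [KS] prove universality of constrained least-squares values under concentration of quadratic forms. They obtain an exact threshold for the particular problem of ellipsoid fitting; see also [MW].

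### Results

Write $X\preceq_{cx}Y$ if $\mathbb E\varphi(X)\le\mathbb E\varphi(Y)$ for every convex $\varphi$. We use the following conditions on a row $a$, with parameters $L\ge2$, $\delta$ and $\zeta$.

- **(H)** $\mathbb E e^{|\langle a,u\rangle|/L}\le2$ for all unit vectors $u$. Moreover, $a$ can be coupled with a vector $b\preceq_{cx}Lg$ so that $\mathbb E|a-b|^4\le L^4$.
- **(Q)** $\mathbb E|a^TPa-\operatorname{tr}P|\le\zeta\delta$ whenever $0\preceq P\preceq I$ and $\operatorname{tr}P\le\delta$.
- **(S)** $\mathbb P(|Pa|^2\le r/2)\le\zeta/\delta$ for every orthogonal projection $P$ of rank $r=\lceil\zeta\delta\rceil$.

By van Handel's theorem [vH], a centered $\kappa$-subgaussian vector is $\preceq_{cx}C\kappa g$. Since $|\mathbb Ea|\le1$, every $\kappa$-subgaussian row satisfies (H) with $L=C\kappa$.

**Theorem 1.** There is an absolute constant $C_0$ with the following property. Let $K\subset\mathbb R^n$ be any convex cone, $\delta=\delta(K)>0$, and $0<\varepsilon\le1/2$. Suppose every row satisfies (H) and (Q), where
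$$\big(\log(en)/\delta\big)^{1/8}\le\zeta\le(\varepsilon/L)^{C_0}.$$
Then each of the following conclusions holds with probability at least $1-\varepsilon$.

**(a)** If $m\ge(1+\varepsilon)\delta$, then $\sigma_K(A)\ge c(\varepsilon,L)\sqrt\delta>0$. In particular, $K\cap\ker A=\{0\}$.

**(b)** If $m\le(1-\varepsilon)\delta$, then $\sigma_K(A)\le\varepsilon\sqrt\delta$.

**(c)** If $m\le(1-\varepsilon)\delta$, the rows also satisfy (S), and $\zeta\le(\varepsilon/(L\log(en)))^{C_0}$, then $K\cap\ker A\ne\{0\}$.

**Corollary 2 (exact threshold).** Let $\kappa\ge2$. Suppose each row satisfies one of the following:

1. the Poincaré inequality $\operatorname{Var}\varphi(a)\le\kappa^2\mathbb E|\nabla\varphi(a)|^2$ for smooth $\varphi$;
2. $\mathbb P(|\varphi(a)-\mathbb E\varphi(a)|>t)\le2e^{-t^2/\kappa^2}$ for convex 1-Lipschitz $\varphi$;
3. its coordinates $a(j)$ are independent and centered, with $\mathbb Ee^{|a(j)|/\kappa}\le2$.

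If $\delta=\delta(K)\ge(\kappa\log(en))^C$, then with probability at least $1-\delta^{-c}$, program (1) recovers $x_0$ when $m\ge\delta+\delta^{1-c}$ and fails when $m\le\delta-\delta^{1-c}$.

Case 1 includes every log-concave law, with $\kappa=C\sqrt{\log(en)}$ [Kl].

**Corollary 3 (optimal range).** Consider a sequence of problems with uniformly subgaussian rows, $\delta/\log(en)\to\infty$, and (Q) valid with $\zeta\to0$. Suppose $m/\delta\to\alpha$.

- If $\alpha>1$, recovery succeeds with probability tending to one, and $\sigma_K(A)/\sqrt\delta$ is bounded away from zero in probability.
- If $\alpha<1$, then $\sigma_K(A)/\sqrt\delta\to0$ in probability.

Here (Q) is automatic in the three cases of Corollary 2 when $\kappa$ is bounded.

**What is new.** We obtain the exact threshold for every convex cone with dependent coordinates. No separability, smoothness, or normality of marginals is assumed. We also replace the error $o(n)$ by $o(\delta)$. To my knowledge, the range of $\delta$ is new even for independent random signs. For example, it covers bounded-rank recovery from dense measurements, where $\delta\asymp\sqrt n$.

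We do not subsume the heavy-tailed case of [OT]. Our hypotheses also exclude rank-one measurements, and we make no claim about the PhaseLift constant announced in [ASH].

**Method.** We add rows in blocks of size $k$, with $\log n\ll k\ll\delta$, and show that each block lowers the statistical dimension by about $k$. A coupling of Hua, Song and Tudose [HST] completes each row to a Gaussian vector by adding a conditionally strongly log-concave vector. We apply a central limit estimate to these complements rather than to the rows. The extra noise is absorbed into the Gaussian vector that defines $\delta$.

## 2. Tools

If $\varphi\ge0$ has a $\Lambda$-Lipschitz gradient, then $|\nabla\varphi|^2\le2\Lambda\varphi$. Hence $\sqrt\varphi$ is $\sqrt{\Lambda/2}$-Lipschitz.

Let $f_1,\dots,f_N\ge0$ be functions of a standard Gaussian vector, with each $\sqrt{f_j}$ being $\alpha$-Lipschitz and $\mathbb Ef_j\le M$. Gaussian concentration of $\sqrt{f_j}$ gives
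$$\mathbb E\max_j|f_j-\mathbb Ef_j|\le C\big(\alpha\sqrt{M\log 2N}+\alpha^2\log 2N\big).\tag{2}$$
Similarly, if $\sqrt f$ is 1-Lipschitz and $\mathbb Ef\ge M\ge C$, then
$$\mathbb P(f\le M/2)\le e^{-cM}.\tag{3}$$

For symmetric $Y$, the quantity $\operatorname{tr}Y_+=\max_{0\preceq P\preceq I}\langle P,Y\rangle$ is monotone and subadditive. Let $Y_1,\dots,Y_k$ be independent centered symmetric $n\times n$ matrices with $\|Y_i\|\le B$. The matrix Hoeffding inequality [Tr] says that $\mathbb P(\lambda_{\max}(\sum Y_i)\ge t)\le ne^{-t^2/(8kB^2)}$. Integrating gives
$$\mathbb E\operatorname{tr}\Big(\sum Y_i-sI\Big)_+\le s\qquad\text{for } s=4B\sqrt{k\log(en)}.\tag{4}$$

Let $X_i$ be independent random vectors, $\epsilon_i$ independent signs, and $\psi$ a bounded function on a bounded set $T$. Symmetrization and contraction, in the form with an offset [MZ], give
$$\mathbb E\sup_{u\in T}\Big[\sum_i\big(|\langle X_i,u\rangle|-\mathbb E|\langle X_i,u\rangle|\big)-\psi(u)\Big]\le\mathbb E\sup_{u\in T}\Big[2\Big\langle\sum_i\epsilon_iX_i,u\Big\rangle-\psi(u)\Big].\tag{5}$$
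The same bound holds with the sign of the first sum reversed.

A *Stein kernel* of a centered vector $X$ is a bounded symmetric random matrix $\tau$ such that $\mathbb E\langle X,\nabla\varphi(X)\rangle=\mathbb E\langle\tau,\nabla^2\varphi(X)\rangle$ for all smooth $\varphi$ with bounded Hessian. Then $\mathbb E\tau=\operatorname{Cov}X$. An independent sum $\sum y_iX_i$ has kernel $\sum y_i^2\tau_i$.

**Lemma 4.** If $\varphi$ is convex with $\Lambda$-Lipschitz gradient and $v\ge0$, then
$$-\tfrac\Lambda2\,\mathbb E\operatorname{tr}(vI-\tau)_+\le\mathbb E\varphi(X)-\mathbb E\varphi(\sqrt v\,g)\le\tfrac\Lambda2\,\mathbb E\operatorname{tr}(\tau-vI)_+.$$

*Proof.* By mollification, assume $\varphi$ is smooth. Put $X_t=\sqrt tX+\sqrt{(1-t)v}\,g$ with $g$ independent. Then $\frac d{dt}\mathbb E\varphi(X_t)=\frac12\mathbb E\langle\tau-vI,\nabla^2\varphi(X_t)\rangle$, and $0\preceq\nabla^2\varphi\preceq\Lambda I$. ∎

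Put $\ell=2L$. The coupling in the next lemma is due to [HST]. We include its short proof.

**Lemma 5.** Suppose $b\preceq_{cx}Lg$ and $\mathbb E|a-b|^2\le\nu^2$, where $\nu>0$. On an extended probability space there are a function $\tilde b$ of $b$, a standard Gaussian vector $\gamma$, and a vector $Z$ such that
$$\tilde b+Z=\ell\gamma,\qquad\mathbb E|a-\tilde b|^2\le4\nu^2.$$
Conditionally on $(a,b)$, the vector $Z$ is centered and has a Stein kernel $\tau$ with $\|\tau\|\le\ell^2$.

*Proof.* Let $\tilde b$ be the conditional expectation of $b$ on a finite partition of its range, fine enough that $\mathbb E|b-\tilde b|^2\le\nu^2$. Then $\tilde b\preceq_{cx}Lg$. Let its values be $x_j$, with probabilities $p_j>0$. Consider
$$\Psi(u,v)=\mathbb E\log\sum_jp_je^{u_j+\langle v_j,g\rangle}-\sum_jp_j\big(u_j+\langle v_j,x_j\rangle/\ell\big).$$
This function is invariant under a common shift of the pairs $(u_j,v_j)$. So we restrict it to $\sum p_j(u_j,v_j)=0$.

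On this subspace, $\varphi=\max_j(u_j+\langle v_j,\cdot\rangle)$ is nonnegative, and it vanishes identically only if $(u,v)=0$. The second sum in $\Psi$ is at most $\frac12\mathbb E\varphi(\tilde b/L)\le\frac12\mathbb E\varphi(g)$. Hence $\Psi\ge\log\min_jp_j+\frac12\mathbb E\varphi(g)$, which is coercive.

At a minimizer, the log-concave functions
$$\pi_j(x)=\frac{e^{u_j+\langle v_j,x\rangle}}{\sum_ip_ie^{u_i+\langle v_i,x\rangle}}$$
satisfy $\sum p_j\pi_j=1$, $\mathbb E\pi_j(g)=1$ and $\mathbb E\,g\pi_j(g)=x_j/\ell$. Given $(a,b)$ with $\tilde b=x_j$, draw $\gamma$ with density $\pi_j$ relative to Gaussian measure. Then $\gamma$ is standard Gaussian, and $Z=\ell\gamma-\tilde b$ is conditionally centered.

By Caffarelli's contraction theorem [Ca], the conditional law of $Z$ is that of $T(g)$ for an $\ell$-Lipschitz map $T$. Let $g_s=sg+\sqrt{1-s^2}g'$, with $g'$ an independent copy of $g$. The Gaussian covariance identity gives
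$$\mathbb E\langle T(g),\nabla\varphi(T(g))\rangle=\int_0^1\mathbb E\big\langle DT(g_s)DT(g)^T,\nabla^2\varphi(T(g))\big\rangle\,ds.$$
Take $\tau$ to be the symmetric part of $\int_0^1\mathbb E[DT(g_s)DT(g)^T\mid T(g)]\,ds$. ∎

## 3. A uniform estimate for one block

In Sections 3–5 we assume the hypotheses of Theorem 1. Taking $C_0$ large makes any fixed expression $C(L/\varepsilon)^C\zeta^c$ as small as needed. Under the hypotheses of part (c), this remains true with an extra factor $\log^C(en)$. Set
$$k=\lceil\zeta^4\delta\rceil,\qquad\theta=\zeta^{-1/4},\qquad\rho=\theta\sqrt k,\qquad S=10\ell^2\rho^2.$$
In Sections 3 and 4, $A$ denotes a block of $k$ rows.

Call $F$ *admissible* if
$$F(x)=\max_{w\in\mathcal C}\big\{\langle x,w\rangle-\tfrac12|w|^2-\tfrac12w^TMw\big\}$$
for a closed convex cone $\mathcal C$ and a matrix $M\succeq0$. Such an $F$ is nonnegative, convex and positively 2-homogeneous. Its gradient is the maximizer $w$, which is 1-Lipschitz in $x$. Optimizing over the scale of $w$ gives
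$$2F(x)=|w|^2+w^TMw.\tag{6}$$
Define $d(F)=2\mathbb EF(g)$ and $d'(F)=\mathbb E|\nabla F(g)|^2\le d(F)$. When $M=0$, both equal $\delta(\mathcal C)$.

Fix an admissible $F$ with $d=d(F)\in[\zeta^{1/4}\delta,\delta]$. Our choices give
$$\log(en)/k\le\zeta^4,\qquad k/d\le2\zeta^{15/4},\qquad S/d\le\zeta.\tag{7}$$
Let $h,g$ be independent standard Gaussian vectors, independent of $A$. Define
$$Q(z)=2\big[F(h+z/\sqrt d)-F(h)-\langle\nabla F(h),z\rangle/\sqrt d\big],$$
$$W(y)=Q(A^Ty+\sqrt S\,g)-S,\qquad\chi(y)=\sum_{i=1}^k\min(y_i^2,\theta^2).$$
The function $Q$ is nonnegative and convex, with $(2/d)$-Lipschitz gradient. So $\sqrt Q$ is $d^{-1/2}$-Lipschitz.

**Proposition 6.** There is a random variable $\mathcal E=\mathcal E(A,h,g)\ge0$, with $\mathbb E\mathcal E\le CS\zeta^{3/4}\le CL^2\zeta^{1/4}k$, such that
$$W(y)\ge\chi(y)-\mathcal E\quad\text{for all }|y|\le\rho,\qquad W(y)\le|y|^2+\mathcal E\quad\text{for all }\|y\|_\infty\le\theta.$$

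*Proof.* Apply Lemma 5 independently to each row, with $\nu=L$. Let $\mathcal B$ be the σ-field generated by $h$ and the pairs $(a_i,b_i)$. Let $Z$, $G$ and $D$ be the matrices with rows $Z_i$, $\gamma_i$ and $a_i-\tilde b_i$. Then $A+Z=\ell G+D$.

Let $N=\lceil1/\zeta\rceil$ and $\mathcal N=\{y\in(\theta/N)\mathbb Z^k:|y|\le3\rho\}$. By comparing volumes, $|\mathcal N|\le(CN)^k$. So (7) gives $\log(6|\mathcal N|)/d\le C\zeta^2$.

**Step 1: the Stein kernels.** Put $Y_i=\tau_i-(\ell^2-1)I$ and $\omega=\zeta S$. Define
$$\Delta=\max_\pm\ \sup_{t\in[0,\theta^2]^k}\mathbb E\Big[\operatorname{tr}\Big(\pm\sum t_iY_i-\omega I\Big)_+\ \Big|\ \mathcal B\Big].$$
We claim that
$$\mathbb E\Delta\le CS\zeta\delta.\tag{8}$$

Let $\bar Y_i=\mathbb E[Y_i\mid\mathcal B]$. Computing the conditional covariance of $Z_i$ gives
$$\bar Y_i=\ell^2\,\mathbb E[\gamma_i\gamma_i^T-I\mid\mathcal B]-(\tilde b_i\tilde b_i^T-I).$$
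These matrices are independent. Also $\|\bar Y_i\|\le\ell^2$ and $\|Y_i-\bar Y_i\|\le2\ell^2$.

Let $0\preceq P\preceq I$. Use (Q), rescaling $P$ if its trace exceeds $\delta$, together with $\operatorname{Var}(g^TPg)\le2\operatorname{tr}P$ and $\mathbb E|a_i-\tilde b_i|^2\le4L^2$. Since $\delta^{-1/2}\le\zeta^4$, we get
$$\mathbb E|\langle P,\bar Y_i\rangle|\le\zeta(\operatorname{tr}P+\delta)+CL^2(1+\sqrt{\operatorname{tr}P})\le2\zeta(\operatorname{tr}P+\delta).\tag{9}$$

Put $\omega_1=8\ell^2\theta^2\sqrt{k\log(en)}\le S\zeta^2$. For every $t\in[0,\theta^2]^k$, applying (4) conditionally gives
$$\mathbb E\Big[\operatorname{tr}\Big(\pm\sum t_i(Y_i-\bar Y_i)-\omega_1I\Big)_+\Big|\ \mathcal B\Big]\le\omega_1.$$
By (9), for all such $t$,
$$\operatorname{tr}\Big(\pm\sum t_i\bar Y_i-(2\zeta\rho^2+\omega_1)I\Big)_+\le2\zeta\rho^2\delta+\sup_{0\preceq P\preceq I}\Big[\theta^2\sum_i\big(|\langle P,\bar Y_i\rangle|-\mathbb E|\langle P,\bar Y_i\rangle|\big)-\omega_1\operatorname{tr}P\Big].$$
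By (5) and (4), the supremum has expectation at most $\mathbb E\operatorname{tr}(2\theta^2\sum\epsilon_i\bar Y_i-\omega_1I)_+\le\omega_1$. Since $2\zeta\rho^2+2\omega_1\le\omega$, subadditivity proves (8).

**Step 2: Gaussian averages of $Q$.** Let
$$q(s)=\mathbb E_gQ(\sqrt s\,g)=2\mathbb E_gF(h+\sqrt{s/d}\,g)-2F(h).$$
This is nondecreasing in $s$, and homogeneity gives $\mathbb E_hq(s)=s$. Moreover,
$$|\nabla_hq(s)|^2\le4\,\mathbb E_g|\nabla F(h+\sqrt{s/d}\,g)-\nabla F(h)|^2\le4q(s).$$
So $\sqrt{q(s)}$ is 1-Lipschitz in $h$. Apply (2) on the grid $2Sj/N$, $0\le j\le N$, and use monotonicity between grid points. As $S\ge\zeta^{-4}$, this gives
$$\mathbb E\sup_{0\le s\le2S}|q(s)-s|\le CS\zeta.\tag{10}$$

**Step 3: the completed rows.** For $y\in\mathcal N$ let
$$u_\pm(y)=S-\ell^2|y|^2+\chi(y)\pm\omega\ge0.$$
Define
$$U=\max_{y\in\mathcal N}\ \max_{u\in\{u_-(y),\,u_+(y),\,S\}}\Big|Q\big((A+Z)^Ty+\sqrt u\,g\big)-\ell^2|y|^2-u\Big|.$$
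We claim that $\mathbb EU\le CS\zeta$.

First replace $A+Z$ by $\ell G$. The argument of $Q$ is then Gaussian with covariance $vI$, where $v=\ell^2|y|^2+u\le2S$. Apply (2) conditionally on $h$, with $\alpha^2=2S/d$ and $M=q(2S)$. Together with (10), this bounds the expected maximum by $CS\zeta$.

Restoring $D$ changes each value of $\sqrt Q$ by at most $3\rho\|D\|_F/\sqrt d$. The second moment of this quantity is at most $Sk/d\le S\zeta^2$. The Cauchy–Schwarz inequality proves the claim.

**Step 4: removing the complements.** Let $\bar Q(y)=\mathbb E_gQ(A^Ty+\sqrt S\,g)$ and $\bar U=\mathbb E[U\mid\mathcal B]$. Since $Z$ is conditionally centered, Jensen's inequality gives
$$\bar Q(y)\le2S+\bar U\qquad(y\in\mathcal N).\tag{11}$$
Put $t_i=\min(y_i^2,\theta^2)$. Since $\tau_i\preceq\ell^2I$, the conditional Stein kernel of $Z^Ty+\sqrt{u_\pm}\,g$ satisfies
$$\sum y_i^2\tau_i+u_\pm I\preceq(S\pm\omega)I+\sum t_iY_i,$$
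with equality if $\|y\|_\infty\le\theta$. Apply Lemma 4 conditionally on $\mathcal B$, with $\varphi=Q(A^Ty+\cdot)$ and $v=S$. The choice $u_-$ gives
$$\bar Q(y)\ge S+\chi(y)-(\omega+\bar U+\Delta/d).$$
If $\|y\|_\infty\le\theta$, the choice $u_+$ gives
$$\bar Q(y)\le S+|y|^2+(\omega+\bar U+\Delta/d).$$
By (8), the error in parentheses has expectation at most $CS\zeta^{3/4}$.

Next, apply (2) conditionally on $\mathcal B$, with $\alpha^2=S/d$ and the bound (11). This gives
$$\mathbb E\max_{y\in\mathcal N}|W(y)+S-\bar Q(y)|\le CS\zeta.$$
The proposition therefore holds on $\mathcal N$. Also, $M_*=\max_{\mathcal N}(W+S)$ has expectation at most $CS$.

**Step 5: from the net to the ball.** The convex hull of $\mathcal N$ contains the ball of radius $2\rho$. The nonnegative convex function $W+S$ is thus at most $M_*$ on that ball, and is $(M_*/\rho)$-Lipschitz on the ball of radius $\rho$.

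Round the coordinates of $y$ toward zero to the lattice. This preserves the conditions $|y|\le\rho$ and $\|y\|_\infty\le\theta$, and moves $y$ by at most $\rho\zeta$. It changes $W$ by at most $M_*\zeta$ and $\chi$ by at most $2\rho^2\zeta$. Finally, take $\mathcal E$ to be the least nonnegative number for which both stated inequalities hold. ∎

## 4. A block lowers the dimension by about $k$

For $\mu\ge0$, define
$$F^+(x)=\inf_{t\in\mathbb R^k}\big\{F(x+A^Tt)+\tfrac\mu2|t|^2\big\},\qquad d^+=d(F^+)\le d.$$
Taking convex conjugates shows that $F^+$ is admissible. If $\mu>0$, the matrix $M$ is replaced by $M+A^TA/\mu$. If $\mu=0$, the cone $\mathcal C$ is replaced by $\mathcal C\cap\ker A$.

Put $\lambda=\zeta^{1/32}$, $\eta=L^6\zeta^{1/8}$ and $d'=d'(F)$.

**Proposition 7.**

(i) For every $\mu\ge0$, $\ \mathbb E\big(kd'/d-(d-d^+)\big)_+\le(C\eta+\mu/d)k$.

(ii) If $\mu=\lambda\delta$, then $\mathbb E(d-d^+-k)_+\le C\eta k$.

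(iii) Under the hypotheses of Theorem 1(c), the bound in (ii) also holds when $\mu=0$ and $M=0$.

*Proof of (i) and (ii).* Let $x=h+\sqrt{S/d}\,g$ and $\xi=A\nabla F(h)/\sqrt d$. By the definition of $W$,
$$2F(x+A^Ty/\sqrt d)=2F(h)+2\sqrt{S/d}\,\langle\nabla F(h),g\rangle+S+2\langle\xi,y\rangle+W(y).\tag{12}$$
Put
$$\Phi=\inf_y\{2\langle\xi,y\rangle+W(y)+\mu|y|^2/d\}.$$
Homogeneity gives $\mathbb E[2F^+(x)\mid A]=(1+S/d)d^+$. So (12) implies
$$(1+S/d)(d-d^+)=-\mathbb E[\Phi\mid A].\tag{13}$$

Isotropy gives $\mathbb E\xi_i^2=d'/d\le1$. Since $|\nabla F|\le\sqrt{2F}$ and $\sqrt{2F}$ is 1-Lipschitz, we have $\mathbb E|\nabla F(h)|^4\le Cd^2$. Hence $\mathbb E\xi_i^4\le CL^4$. The variables $\mathbb E[\xi_i^2\mid A]$ are independent, so
$$\mathbb E\big|\mathbb E[|\xi|^2\mid A]-kd'/d\big|\le CL^2\sqrt k\le C\eta k.\tag{14}$$

For (i), take $y_i=-\xi_i1_{\{|\xi_i|\le\theta\}}$. Proposition 6 gives
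$$-\Phi\ge|\xi|^2-\theta^{-2}\sum\xi_i^4-\mathcal E-\mu|\xi|^2/d.$$
Now use (13), (14) and $S/d\le\zeta$.

For (ii), we have $\Phi\ge\inf\Psi$, where $\Psi(y)=2\langle\xi,y\rangle+W(y)+\lambda|y|^2$. Consider the event
$$\mathcal G=\{|\xi|\le\lambda\rho/4,\ \mathcal E<\lambda\rho^2/4\}.$$
On $\mathcal G$, every $y$ with $|y|=\rho$ satisfies $\Psi(y)\ge\lambda\rho^2/2-\mathcal E>\mathcal E\ge\Psi(0)$. By convexity, $\Psi$ is minimized inside the ball of radius $\rho$.

If $|y_i|\le\theta$, then $2\xi_iy_i+y_i^2\ge-\xi_i^2$. If $|y_i|>\theta$, then $2\xi_iy_i+\lambda y_i^2$ is at least $-\xi_i^2/\lambda$, and is nonnegative unless $|\xi_i|>\lambda\theta/2$. Thus, on $\mathcal G$,
$$-\Phi\le|\xi|^2+\frac4{\lambda^3\theta^2}\sum\xi_i^4+\mathcal E.$$
The last two terms have expectation at most $C\eta k$.

Off $\mathcal G$, the bound $W\ge-S$ gives $-\Phi\le S+|\xi|^2/\lambda$. By Markov's inequality,
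$$\mathbb P(\mathcal G^c)\le CL^4(\lambda\theta)^{-4}+CL^2\zeta^{3/4}/\lambda\le CL^4\zeta^{5/8}.$$
By Cauchy–Schwarz, $\mathbb E[(S+|\xi|^2/\lambda)1_{\mathcal G^c}]\le C\eta k$. Now (13) and (14) give (ii). ∎

For (iii) we must rule out a single row having a large effect. For a compact convex set $T$, write $h_T(z)=\max_{v\in T}\langle v,z\rangle$ and $w(T)=\mathbb Eh_T(g)$.

**Lemma 8.** Let $a$ satisfy (H) and (S), and put $p=\zeta/\delta$. There is $\Lambda\le CL^3\sqrt{\log(en)}$ such that every compact convex subset $T$ of the unit ball satisfies
$$\mathbb P\big(h_T(a)\le w(T)/\Lambda-\sqrt r\big)<2p.$$

*Proof.* Suppose the event $\{h_T(a)\le s\}$ has probability at least $2p$. We show that $s>w(T)/\Lambda-\sqrt r$.

By Strassen's theorem, we can write $b=L\,\mathbb E[\gamma_0\mid a,b]$ with $\gamma_0$ standard Gaussian. Work from now on under the law conditioned on $\{h_T(a)\le s\}$. The identity for $b$ persists, and $\gamma_0$ has density at most $1/p$ relative to Gaussian measure.

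Talagrand's transport inequality [Ta] couples $\gamma_0$ with a standard Gaussian $\gamma'$ so that $\mathbb E|\gamma_0-\gamma'|^2\le2\log(1/p)$. Hence the $L^2$ distance from $a$ to the vector $L\,\mathbb E[\gamma'\mid a,b]\preceq_{cx}Lg$ is at most
$$Lp^{-1/4}+L\sqrt{2\log(1/p)}\le CL\zeta^{5/4}\sqrt r\le\sqrt r/8.$$
Lemma 5 now gives $\tilde b+Z=\ell\gamma$, with $\mathbb E|a-\tilde b|^2\le r/16$.

By (S), every projection $P$ of rank $r$ satisfies $|Pa|^2>r/2$ with conditional probability at least $1/2$. So $\mathbb E|Pa|^2\ge r/4$ and $\mathbb E|P\tilde b|^2\ge r/16$. Let $P_0$ project onto $r$ eigenvectors of $\operatorname{Cov}\tilde b$ with the smallest eigenvalues, and put $P_1=I-P_0$. The remaining eigenvalues are at least $1/16$. Since $\mathbb E\tau=\ell^2I-\operatorname{Cov}\tilde b$, we get
$$\mathbb EP_1\tau P_1\preceq(\ell^2-1/16)I.$$

Take $j=\lceil2^{16}\ell^4\log(en)\rceil$ independent copies of this construction, and put $X=j^{-1/2}\sum Z_i$. By (4), the Stein kernel $\tau'=j^{-1}\sum P_1\tau_iP_1$ of $P_1X$ satisfies
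$$\mathbb E\operatorname{tr}\big(\tau'-(\ell^2-1/32)I\big)_+\le1/32.$$
The convex function $\varphi(z)=\max_{v\in T}(\langle v,z\rangle-|v|^2/2)$ has a 1-Lipschitz gradient, and $h_T-1/2\le\varphi\le h_T$. Lemma 4 and $\mathbb E|P_0X|\le\ell\sqrt r$ therefore give
$$\mathbb Eh_T(X)\le\sqrt{\ell^2-1/32}\;w(T)+1+\ell\sqrt r.$$
On the other hand, $j^{-1/2}\sum(\tilde b_i+Z_i)$ has the law of $\ell g$. Since $h_T$ is subadditive and $h_T(a_i)\le s$,
$$\ell\,w(T)\le\sqrt j\,(s+\sqrt r/4)+\mathbb Eh_T(X).$$
Combining the two bounds gives $s>w(T)/(64\ell\sqrt j)-\sqrt r$. ∎

*Proof of Proposition 7(iii).* Let $\Phi_\square$ be the minimum of $2\langle\xi,y\rangle+W(y)$ over the cube $\|y\|_\infty\le\theta$. Proposition 6 gives $-\Phi_\square\le|\xi|^2+\mathcal E$. By (12), $0\le\Phi_\square-\Phi\le2F(x)$. Gaussian concentration gives $\mathbb P(2F(x)>8d)\le e^{-d/2}$, and hence
$$\mathbb E(\Phi_\square-\Phi)\le8d\,\mathbb P(\Phi_\square\ne\Phi)+C.$$
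By (13) and (14), it suffices to prove
$$\mathbb P(\Phi_\square\ne\Phi)\le Ck\zeta/\delta.\tag{15}$$

Fix $i$ and put $t_0=\theta/\sqrt d$. Define
$$H(z)=\min_{|t_j|\le t_0}F\Big(z+\sum_{j\ne i}t_ja_j\Big)=\max_{w\in\mathcal C}\Big\{\langle z,w\rangle-\tfrac12|w|^2-t_0\sum_{j\ne i}|\langle a_j,w\rangle|\Big\}.$$
This function is convex with a 1-Lipschitz gradient, and $0\le H\le F$. We will show that, except with probability $C\zeta/\delta$,
$$H(x\pm t_0a_i)>H(x)\quad\text{for both signs}.\tag{16}$$
If (16) holds for every $i$, any minimizer over the cube is interior. It is then a global minimizer by convexity, so (15) follows.

Put $R(z)=H(x+z)-H(x)-\langle\nabla H(x),z\rangle$ and $s=64\theta/d\le1$. Let $g'$ be a fresh standard Gaussian vector. Recall that $\delta\le n$. The following three statements do not involve $a_i$, and we claim that they all hold except with probability $C\delta^{-2}$:
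$$|\nabla H(x)|^2\le8d,\qquad\mathbb E_{g'}H(g')\ge d/4,\qquad\mathbb E_{g'}R(\sqrt s\,g')\ge2\theta.\tag{17}$$

The first follows from $|\nabla H|^2\le2H\le2F$.

For the second, let $V_j=\mathbb E_{g'}|\langle a_j,\nabla F(g')\rangle|$. By (H) and Jensen's inequality, $\mathbb Ee^{V_j/(L\sqrt d)}\le2$. So $\max_jV_j\le3L\sqrt d\log\delta$, except with probability $2k\delta^{-3}$. Testing $w=\nabla F(g')$ in the formula for $H$ then gives
$$\mathbb E_{g'}H(g')\ge d/2-3\theta kL\log\delta\ge d/4.$$

For the third, fix rows for which the second statement holds. The function $\psi(t)=\mathbb E_{g'}H(tg')$ is convex, with $\psi(0)=0$. With $v=1+S/d\in[1,2]$,
$$\mathbb E_x\mathbb E_{g'}R(\sqrt s\,g')=\psi(\sqrt{v+s})-\psi(\sqrt v)\ge\tfrac s4\psi(1)\ge4\theta.$$
As in Step 2, the square root of $\mathbb E_{g'}R(\sqrt s\,g')$ is $2^{-1/2}$-Lipschitz in $x$. By (3), the third statement fails with probability at most $e^{-c\theta}\le\delta^{-2}$.

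Now fix $x$ and the other rows so that (17) holds. Let $R^*$ be the convex conjugate of $R$, and put $V=\{v:R^*(v)\le\theta\}$. Since $R^*(0)=0$ and $R^*(v)\ge|v|^2/2$, this compact convex set contains 0 and lies in the ball of radius $\sqrt{2\theta}$. Moreover,
$$\min(R(z),\theta)\le h_V(z)\le R(z)+\theta.\tag{18}$$
The upper bound is Fenchel's inequality. For the lower bound, take $v=\nabla R(z)$, so that $\langle v,z\rangle=R(z)+R^*(v)$. Test with $v$ if $v\in V$, and with $\theta v/R^*(v)\in V$ otherwise.

By (17) and (3), $R(\sqrt s\,g')\ge\theta$ with probability at least $1/2$. Thus (18) gives $w(V)\ge\theta/(2\sqrt s)=\sqrt{\theta d}/16$.

Apply Lemma 8 to the sets $\pm V/\sqrt{2\theta}$, noting that $r\le2\zeta^{3/4}d$. Together with (H), it shows that, except with probability $4p+2\delta^{-2}$,
$$h_V(\pm a_i)\ge c\sqrt{\theta d}/\Lambda,\qquad|\langle a_i,\nabla H(x)\rangle|\le6L\sqrt d\log\delta.$$
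Using (18) once more,
$$H(x\pm t_0a_i)-H(x)\ge\theta\big(c\sqrt\theta/\Lambda-1-6L\log\delta\big)>0.$$
This proves (16). ∎

## 5. Proof of Theorem 1

Let $A_j$ consist of the first $jk$ rows. We apply Proposition 7 to each block conditionally on the earlier blocks. In parts (a) and (b) we may replace $K$ by its closure. Let $F_{j,\mu}$ be the admissible function with $\mathcal C=K$ and $M=A_j^TA_j/\mu$.

**Parts (b) and (c).** Let $J=\lceil m/k\rceil$. If necessary, append independent copies of $a_1$ to complete the last block. The conclusions for the enlarged matrix imply those for $A$.

For (b), put $d_j=d(F_{j,\lambda\delta})$. For (c), choose a finitely generated cone $K_0\subset K$ with $\delta(K_0)\ge\delta-1$. Such a cone exists by monotone convergence, and it is closed. Put $d_j=\delta(K_0\cap\ker A_j)$.

In both cases $d_0-Jk\ge\varepsilon\delta/2$. If $d_J<\varepsilon\delta/4$, then summing up to the first crossing of that level gives
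$$\sum_{j<J}(d_j-d_{j+1}-k)_+1_{\{d_j\ge\varepsilon\delta/4\}}\ge\varepsilon\delta/4.$$
By Proposition 7(ii) or (iii), the left side has expectation at most $C\eta\delta$. So $d_J\ge\varepsilon\delta/4$ with probability at least $1-C\eta/\varepsilon\ge1-\varepsilon$.

This proves (c), because the cone $\{0\}$ has statistical dimension zero. For (b), the definition of $F_{J,\lambda\delta}$ gives
$$d_J\le\frac{\delta}{1+\sigma_K(A)^2/(\lambda\delta)}.$$
Hence $\sigma_K(A)^2\le4\lambda\delta/\varepsilon\le\varepsilon^2\delta$.

**Part (a).** Let $\beta=(\varepsilon/L)^{C_1}$, where $C_1$ is a large absolute constant chosen before $C_0$. Put
$$\alpha=\frac k{\beta\delta}\le\frac12,\qquad\mu_j=\beta^2\delta(1-\alpha)^j,\qquad J=\lceil(1+\varepsilon/4)\delta/k\rceil.$$
Then $Jk\le(1+\varepsilon/2)\delta$ and $\mu_J\ge\beta^2e^{-4/\beta}\delta$. Define
$$d_j=d(F_{j,\mu_j}),\qquad\tilde d_j=d(F_{j,\mu_{j+1}}),\qquad\tilde d_j'=d'(F_{j,\mu_{j+1}}),$$
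so that $d_j\ge\tilde d_j\ge d_{j+1}$.

Insert the maximizer for $F_{j,\mu_{j+1}}$ into the definition of $F_{j,\mu_j}$. By (6), this gives $d_j-\tilde d_j\ge\alpha(\tilde d_j-\tilde d_j')$. When $\tilde d_j\ge\beta\delta$, the right side is at least $k(1-\tilde d_j'/\tilde d_j)$. Combining this with Proposition 7(i), applied to $F_{j,\mu_{j+1}}$ with $\mu=\mu_{j+1}$, yields
$$\mathbb E\big[(k-d_j+d_{j+1})_+1_{\{\tilde d_j\ge\beta\delta\}}\big]\le(C\eta+\beta)k.$$
If $d_J\ge\beta\delta$, the variables in brackets sum over $j<J$ to at least $Jk-\delta\ge\varepsilon\delta/4$. By Markov's inequality, $d_J<\beta\delta$ with probability at least $1-\varepsilon/2$.

Fix such an $A_J$. We finish with Mendelson's small-ball method [Me]. Let
$$T=\{w\in K:|w|=1,\ |A_Jw|^2\le\mu_J\}.$$
Unit vectors of $K$ outside $T$ already satisfy $|Aw|\ge\sqrt{\mu_J}$, so assume $T$ is nonempty. For $w\in T$ we have $F_{J,\mu_J}(z)\ge\langle z,w\rangle_+^2/4$. Thus $\mathbb E\sup_{w\in T}\langle g,w\rangle\le\sqrt{2\beta\delta}$.

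There remain $m'\ge\varepsilon\delta/2$ rows. Convex order is preserved by independent sums. So (5) and (H) give, with the sum taken over these rows,
$$\mathbb E\sup_{w\in T}\sum_i\big(\mathbb E|\langle a_i,w\rangle|-|\langle a_i,w\rangle|\big)\le2L\sqrt{m'}\big(\sqrt{2\beta\delta}+1\big).$$
The same bounds hold with $T$ replaced by $T\cup\{0\}$, which makes the supremum nonnegative.

Isotropy and the fourth-moment bound give $\mathbb E|\langle a_i,w\rangle|\ge c/L^2$ for unit $w$. By Markov's inequality,
$$\inf_{w\in T}\sum_i|\langle a_i,w\rangle|\ge\frac{cm'}{2L^2},$$
except with probability $CL^3\sqrt{\beta/\varepsilon}\le\varepsilon/2$. In that case $|Aw|\ge c\sqrt{m'}/(2L^2)$ on $T$. This proves (a). ∎

## 6. Proof of the corollaries

Corollary 3 follows from Theorem 1(a,b), after increasing $\zeta$ to at least $(\log(en)/\delta)^{1/8}$, since $\varepsilon$ can be any small fixed number. We verify the hypotheses for Corollary 2.

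**Tails and quadratic forms.** In all three cases, the marginals are subexponential with constant $C\kappa$. Also, for $0\preceq P\preceq I$,
$$\|a^TPa-\operatorname{tr}P\|_{L^4}\le C\kappa^2(1+\sqrt{\operatorname{tr}P}).\tag{19}$$
In cases 1 and 2, the convex 1-Lipschitz function $|P^{1/2}a|$ concentrates exponentially. It is therefore within $C\kappa$ of $\sqrt{\operatorname{tr}P}$ in $L^8$, which gives (19). In case 3, (19) is the standard moment inequality for quadratic forms [BS, Lemma B.26].

**Gaussian domination.** In case 2, take $b=a-\mathbb Ea$ and use [vH].

In case 3, obtain $b$ by truncating each coordinate at $B=4\kappa\log(en)$ and recentering. Then $\mathbb E|a-b|^4\le C\kappa^4$. Each coordinate of $b$ is dominated in convex order by $2B$ times a random sign, and hence by $CB$ times a standard Gaussian. Independence gives $b\preceq_{cx}CBg$.

In case 1 we use the forward–backward decomposition of Lyons and Zheng [LZ]. The vector $X_0=a+n^{-1/2}g$, with $g$ independent, has a smooth positive density $\pi$ and Poincaré constant at most $2\kappa^2$. Run the stationary reversible diffusion
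$$dX_t=\nabla\log\pi(X_t)\,dt+\sqrt2\,dB_t.$$
Its time reversal on $[0,T]$ solves the same equation with another Brownian motion $\hat B$. The two drift integrals coincide, so
$$X_0-X_T=(\hat B_T-B_T)/\sqrt2.$$
This is an average of two vectors with law $N(0,2TI)$. By Jensen's inequality,
$$b:=\mathbb E[X_0-X_T\mid X_0]\preceq_{cx}\sqrt{2T}\,g.$$
We have $a-b=\mathbb Ea-n^{-1/2}g+Y$, where $Y=\mathbb E[X_T\mid X_0]-\mathbb Ea$. The spectral gap gives $\|Y\|_{L^2}\le C\sqrt n\,e^{-T/(2\kappa^2)}$, and Jensen's inequality gives $\|Y\|_{L^6}\le C\kappa\sqrt n$. With $T=4\kappa^2\log(en)$,
$$\|Y\|_{L^4}\le\|Y\|_{L^2}^{1/4}\|Y\|_{L^6}^{3/4}\le C\kappa.$$

**Conclusion.** In every case, (H) holds with $L=C\kappa\log(en)$. Take $\zeta=\delta^{-1/10}$ and $\varepsilon=\delta^{-1/(20C_0)}$. Then (19) implies (Q). It also bounds the probability in (S) by $C\kappa^8/r^2\le C\kappa^8\delta^{-9/5}\le\zeta/\delta$. The remaining requirements of Theorem 1 follow from $\delta\ge(\kappa\log(en))^C$ with $C$ large. ∎

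## 7. The hypotheses cannot be dropped

**Condition (Q), and a counterexample to [ASH, Theorem 1].** Let $n=2N$. Let $a$ equal $\sqrt2(g,0)$ or $\sqrt2(0,g)$ with equal probability, where $g\in\mathbb R^N$. This vector is centered, isotropic and subgaussian, and $\operatorname{Var}|a|^2=O(n)$. It therefore satisfies Assumption 1 of [ASH].

Take $x_0=0$, $\mathcal X=\mathbb R^n$, and the smooth separable penalty $f(x)=\sum_{j>N}x_j^2$. Then $K=\mathbb R^N\times\{0\}$, so $N$ Gaussian measurements suffice. With the rows above, recovery needs $N$ rows of the first type. The threshold is thus $(2+o(1))N$.

**The range $\delta/\log n\to\infty$ in Corollary 3 is optimal.** Fix any $s>1$, and let
$$K=\{(w_0,w')\in\mathbb R\times\mathbb R^{n-1}:\|w'\|_1\le sw_0\}.$$
Then $\delta(K)\sim2s^2\log n$. For the upper bound, use $\langle g,w\rangle\le|g_0|+s\|g'\|_\infty$ for unit $w\in K$. For the lower bound, take $w_0=1$ and spread the mass $s$ evenly, with matching signs, over the $\lceil\log n\rceil$ coordinates of $g'$ of largest magnitude.

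Let $A$ be a random sign matrix with columns $A^{(0)},\dots,A^{(n-1)}$. For $j\ge1$, Chernoff's bound gives
$$\mathbb P\big(|\langle A^{(0)},A^{(j)}\rangle|\ge tm\big)\le2e^{-m(t^2/2+t^4/12)}.$$
Choose $t<1/s$ and $\varepsilon>0$ so that $2s^2(1-\varepsilon)(t^2/2+t^4/12)>1$. Take $m=\lfloor(1-\varepsilon)\delta\rfloor$. With probability tending to one, every $w\in K$ satisfies $\langle A^{(0)},Aw\rangle\ge(1-st)mw_0$. Hence
$$\sigma_K(A)\ge\frac{1-st}{1+s}\sqrt m.$$
Stable recovery therefore occurs strictly below the Gaussian threshold, for arbitrarily large fixed values of $\delta/\log n$.

**Exact failure needs a condition such as (S).** Let $p=n^{-1/2}$. With probability $p$, let $a=\pm e_1$ with a random sign. Otherwise let $a=(g_1,g'/\sqrt{1-p})$. This law is isotropic and subgaussian.

The cone $K=\{w:w_1\ge|w'|\}$ has $\delta=n/2$, and (Q) holds with $\zeta\to0$. So parts (a) and (b) of Theorem 1 apply. Yet a single row $\pm e_1$ forces $K\cap\ker A=\{0\}$, and such a row appears with high probability once $m\gg\sqrt n$. A similar obstruction for ellipsoid fitting is noted in [KS].
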